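\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newcommand{\per}{\operatorname{per}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\s}{\sigma}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

\title[The Holens--\DJ okovi\'c Inequality]{The Range of Validity of the
Holens--\DJ okovi\'c Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{15A15, 15B51, 05C70}

\begin{document}

\begin{abstract}
Let $A$ be a doubly stochastic matrix of order $n$ and let $\s_k(A)$ be the sum
of its subpermanents of order $k$. Holens and \DJ okovi\'c conjectured that
$nk\,\s_k(A)\ge(n-k+1)^2\s_{k-1}(A)$. Wanless showed that this can fail for
$k=n$. For arbitrary $A$, the inequality had been proved for $k\le4$.

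We prove it for every doubly stochastic matrix and every $k\le n/6+1$. This range
is optimal up to the value of the constant, which cannot be raised above
$499/500$. We also prove the inequality for all $k$ when the symmetries of $A$
permute its columns transitively, in particular for all circulants. For these
matrices it follows that the permanent increases along the segment from the
constant matrix to $A$.
\end{abstract}

\maketitle

This article is concerned with the values of $k$ for which the
Holens--\DJ okovi\'c conjecture (\cite{Hol64,Dok67}) is true.

Let $A$ be a doubly stochastic matrix of order $n$, and let $J$ be the one whose
entries are all equal to $1/n$. Let $\s_k=\s_k(A)$ be the sum of the permanents
of the $k\times k$ submatrices of $A$, with $\s_0=1$. The conjecture states that
for $1\le k\le n$:
\begin{equation}\label{HD}
k\,\s_k\ \ge\ \frac{(n-k+1)^2}{n}\,\s_{k-1}.
\end{equation}
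Equality holds for $A=J$. Let $\|\cdot\|$ be the Frobenius norm. Our main result
(cf. Theorem \ref{Main}) is that, for every $A$ and for $2\le k\le n/6+1$:
\begin{equation}\label{eq:intro}
k\,\s_k\ \ge\ \frac{(n-k+1)^2}{n}\,\s_{k-1}+\frac{\|A-J\|^2}{25}\,\s_{k-2}.
\end{equation}
On the other hand, (\ref{HD}) has a counterexample for each pair $(n,k)$ such that
$1\le n-k+1\le n/500$ (cf. Proposition \ref{Counter}). Thus the conjecture is true
for a positive proportion of the values of $k$ and false for another positive
proportion. We do not determine what happens in between.

\bigskip

The restriction on $k$ disappears under the following condition (cf. Theorem
\ref{Sym}). Choose a matching of size $m$ with probability proportional to its
weight in $A$ (cf. section \ref{sec:match}).
\begin{itemize}
\item[$(*)$] For $m=k-1$ and for $m=k$, all the columns of $A$ have the same
probability of being covered.
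\end{itemize}
Condition $(*)$ holds for every $k$ when the symmetries of $A$ are transitive on
the columns. Hence the whole conjecture is true for circulants and for group
matrices.

\bigskip

\DJ okovi\'c \cite{Dok67} proved (\ref{HD}) for $k\le3$, and Kopotun \cite{Kop94}
proved it for $k=4$, $n\ge5$. Wanless \cite{Wan99} disproved the conjecture by
examples in which $k$ is equal or close to $n$. Proposition \ref{Counter} is a
quantitative form of his result. As far as we know, (\ref{HD}) had not been proved
for all doubly stochastic matrices for any $k\ge5$ (cf. the survey \cite{CW05}).

\bigskip

The interest of (\ref{HD}) is that it says that the ratios $\s_k(A)/\s_k(J)$
increase with $k$. When this is so for all $k$, the permanent increases along the
segment from $J$ to $A$, which refines the van der Waerden inequality of Egorychev
and Falikman (\cite{Ego81,Fal81}). Friedland and Minc \cite{FM78} raised the
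question of this monotonicity and proved it for $A=I$ and $A=(nJ-I)/(n-1)$. London
\cite{Lon81} treated some other circulants. We obtain it for every matrix with
transitive symmetry (cf. Corollary \ref{Mono}). We also obtain, for bipartite
graphs with such a symmetry, a sharp bound on the ratio of near-perfect to perfect
matchings (cf. Corollary \ref{Graph}). Polynomial bounds on this ratio for
vertex-transitive graphs are due to Kenyon, Randall and Sinclair \cite{KRS96} and
to Csikv\'ari \cite{Csi16}.

\bigskip

To prove (\ref{eq:intro}) we write the difference of the two sides of (\ref{HD}) as
a correlation between the rows and the columns covered by a random matching. This
correlation satisfies an exact recursion in the size of the matching (cf.
Proposition \ref{Rec}). Each negative term of the recursion can be bounded by a
small multiple of $\|A-J\|^2$, with no error depending on $n$. This matters because
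(\ref{HD}) is an equality at $J$.

\bigskip

The only results used without proof are Birkhoff's theorem and the properties of
Lorentzian polynomials recalled in section \ref{sec:Lor}. The use of such
Alexandrov--Fenchel inequalities for permanents goes back to \cite{Ego81,Fal81},
and their formulation by means of polynomials to Gurvits \cite{Gur08}.

\tableofcontents

\section{Prerequisites}

\subsection{Notations}
We fix $n\ge2$ and a doubly stochastic matrix $A=(a_{rc})$ of order $n$. The letter
$r$ denotes a row and $c$ a column. We denote by $\1$ the vector $(1,\dots,1)$, by
$\1_S$ the indicator vector of a set $S$, and by $|\cdot|$ the Euclidean norm. We
put:
\begin{equation}
T=A-J,\qquad \tau=\|T\|^2=\sum_{r,c}T_{rc}^2.
\end{equation}
For a set $R$ of rows and a set $C$ of columns, $T(R,C)$ is the sum of the $T_{rc}$
with $r\in R$ and $c\in C$. We write $T(r,C)$ and $T(R,c)$ when one of the sets has
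one element. All the row and column sums of $T$ vanish. Therefore, if a bar denotes
the complement:
\begin{equation}\label{eq:compl}
T(\overline R,C)=T(R,\overline C)=-T(R,C),\qquad
T(\overline R,\overline C)=T(R,C).
\end{equation}

By Birkhoff's theorem $A$ is a convex combination of permutation matrices. Hence
$\s_m>0$ for $0\le m\le n$, and $|Av|\le|v|$ for every vector $v$. Since $T\1=0$ and
$T$ agrees with $A$ on $\1^\perp$, we have for every real $t$:
\begin{equation}\label{eq:contr}
|Tv|\le|v-t\1|.
\end{equation}
Transposing $A$ does not change $\s_m$ or $\tau$. Thus every statement below
remains true when rows and columns are exchanged.

\subsection{Random matchings}\label{sec:match}
An {\em $m$-matching} is a set $M$ of $m$ positions $(r,c)$, no two of them in the
same row or column. Its {\em weight} is $\prod_{(r,c)\in M}a_{rc}$, and the sum of
the weights of the $m$-matchings is $\s_m$. We denote by $\PP_m$ the probability on
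$m$-matchings proportional to the weight, and by $\E_m$ the corresponding
expectation. Under $\PP_m$, the letters $R$ and $C$ denote the sets of rows and of
columns covered by $M$. We put:
\begin{equation}
p_m=\E_m\1_R,\qquad p'_m=\E_m\1_C,\qquad \phi_m=\E_m\,T(R,C),
\end{equation}
and, for $1\le m\le n$:
\begin{equation}
\lambda_m=\frac{\s_{m-1}}{\s_m}.
\end{equation}
The coordinates of $p_m$ have sum $m$, and so do those of $p'_m$. The orthogonal
projections of these two vectors on $\1^\perp$ are therefore:
\begin{equation}
u_m=p_m-\frac mn\1,\qquad u'_m=p'_m-\frac mn\1.
\end{equation}

\subsection{Lorentzian polynomials}\label{sec:Lor}
Lorentzian polynomials form a class of homogeneous polynomials with non-negative
coefficients. We need the following facts, due to Br\"and\'en and Huh (cf.
\cite[Sections 2 and 3.1]{BH20}).
\begin{itemize}
\item[(L1)] Linear forms with non-negative coefficients are Lorentzian. The class
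is stable under products, under partial derivatives, and under setting a variable
equal to $0$.
\item[(L2)] The multi-affine part of a Lorentzian polynomial (the sum of its
square-free terms) is Lorentzian.
\item[(L3)] The logarithm of a non-zero Lorentzian polynomial is concave on the
open positive orthant.
\item[(L4)] The Hessian of a Lorentzian quadratic form has at most one positive
eigenvalue.
\end{itemize}

\medskip

{\em Example:} Let $x=(x_1,\dots,x_n)$ be variables indexed by the columns. We put:
\begin{equation}\label{eq:f}
f_m(x)=\sum_{\#R=m}\ \prod_{r\in R}(Ax)_r.
\end{equation}
This is the coefficient of $z^{n-m}$ in $\prod_r\big(z+(Ax)_r\big)$, so it is
Lorentzian by (L1). Its multi-affine part is:
\begin{equation}\label{eq:g}
g_m(x)=\s_m\,\E_m\prod_{c\in C}x_c.
\end{equation}

\subsection{A second moment estimate}
The first step of the next proof is the usual way of bounding a covariance by means
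of a log-concave generating polynomial (cf. for example \cite{AOV21}).

\begin{lemme}\label{Moment}
Let $0\le m\le n$. We assume that all the coordinates of $p'_m$ are at most
$\theta$. Then:
\begin{equation}
\E_m\sum_r T(r,C)^2\le\theta\,\tau+|u'_m|^2.
\end{equation}
\end{lemme}

\begin{proof}
By (L2) and (L3), the Hessian of $\log g_m$ at $\1$ is negative semi-definite. Its
entry $(c,d)$ is $\PP_m(c,d\in C)-p'_m(c)p'_m(d)$ for $c\neq d$, and $-p'_m(c)^2$
for $c=d$. So it is the covariance matrix of $\1_C$ minus the diagonal matrix with
entries $p'_m(c)$. It follows that for each row $r$:
\[
\Var\big(T(r,C)\big)\le\sum_c p'_m(c)\,T_{rc}^2\le\theta\sum_cT_{rc}^2 .
\]
The mean of $T(r,C)$ is $(Tp'_m)_r$, and $|Tp'_m|\le|u'_m|$ by (\ref{eq:contr}). It
remains to sum over $r$.
\end{proof}

\section{Some identities}

In this section $1\le m\le n$, and we put $q=(n-m+1)/n$.

\subsection{Insertion of an edge}
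An $m$-matching with a marked element is the same thing as an $(m-1)$-matching
together with an uncovered row and an uncovered column. Thus, for any function $F$:
\begin{equation}\label{eq:ins}
\E_m\sum_{(r,c)\in M}F(M,r,c)
=\lambda_m\,\E_{m-1}\sum_{r\notin R,\ c\notin C}a_{rc}\,
F\big(M\cup\{(r,c)\},r,c\big).
\end{equation}
For an $(m-1)$-matching, formula (\ref{eq:compl}) gives:
\begin{equation}\label{eq:free}
\sum_{r\notin R}a_{rc}=q-T(R,c),\qquad \sum_{c\notin C}a_{rc}=q-T(r,C).
\end{equation}

\subsection{Another form of the conjecture}
We take $F=1$ in (\ref{eq:ins}). By (\ref{eq:compl}), the sum on the right is
$nq^2+T(R,C)$. We obtain:
\begin{equation}\label{eq:ratio}
\frac{m}{\lambda_m}=\frac{m\,\s_m}{\s_{m-1}}=\frac{(n-m+1)^2}{n}+\phi_{m-1}.
\end{equation}
Hence inequality (\ref{HD}) is equivalent to $\phi_{k-1}\ge0$.

\subsection{The recursion}

\begin{prop}\label{Rec}
We have:
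\begin{equation}\label{eq:rec}
\frac{\phi_m}{\lambda_m}
=\E_{m-1}\sum_{r\notin R,\ c\notin C}T_{rc}^2
\ -\ \E_{m-1}\sum_{c\notin C}T(R,c)^2\ -\ \frac{n-m}{n}\,\phi_{m-1}.
\end{equation}
\end{prop}

\begin{proof}
In (\ref{eq:ins}) we take $F(M,r,c)=T(R,c)$, where $R$ is the set of rows of $M$.
The left hand side is $\phi_m$. On the right, $F$ takes the value $T(R,c)+T_{rc}$.
We sum these two terms separately. By (\ref{eq:free}) and (\ref{eq:compl}), the
first one gives:
\[
\sum_{c\notin C}\big(q-T(R,c)\big)\,T(R,c)=-q\,T(R,C)-\sum_{c\notin C}T(R,c)^2 .
\]
Since $a_{rc}=\frac1n+T_{rc}$, the second one gives:
\[
\sum_{r\notin R,\ c\notin C}a_{rc}T_{rc}
=\frac1n\,T(R,C)+\sum_{r\notin R,\ c\notin C}T_{rc}^2 .
\]
We add, take expectations, and use $q-\frac1n=\frac{n-m}n$.
\end{proof}

{\em Example:} We have $\phi_0=0$ and $\lambda_1=1/n$. Thus $\phi_1=\tau/n$, and
(\ref{HD}) is strict for $k=2$ unless $A=J$.

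\subsection{The covering probabilities}

\begin{prop}\label{Marg}
All the coordinates of $p_m$ are at most $\lambda_m$, and:
\begin{equation}\label{eq:marg}
|u_m|\le\lambda_m\bigg(|u_{m-1}|+\Big(\E_{m-1}\sum_rT(r,C)^2\Big)^{1/2}\bigg).
\end{equation}
\end{prop}

\begin{proof}
We fix a row $r$. In (\ref{eq:ins}) we take for $F$ the indicator of the event that
the marked element lies in this row:
\[
p_m(r)=\lambda_m\,\E_{m-1}\Big(1_{\{r\notin R\}}\sum_{c\notin C}a_{rc}\Big).
\]
The sum is at most $1$, which proves the first assertion. By (\ref{eq:free}):
\[
p_m=\lambda_m\big(q\,(\1-p_{m-1})-v\big),\qquad
v_r=\E_{m-1}\big(1_{\{r\notin R\}}\,T(r,C)\big).
\]
We project on $\1^\perp$. Since $q\le1$, we get
$|u_m|\le\lambda_m(|u_{m-1}|+|v|)$. Finally $v_r^2\le\E_{m-1}T(r,C)^2$ by the
Cauchy--Schwarz inequality.
\end{proof}

\section{The symmetric situation}

\subsection{The inequality under condition $(*)$}
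A {\em symmetry} of $A$ is a pair of permutations $(\alpha,\beta)$ such that
$a_{\alpha(r)\beta(c)}=a_{rc}$ for all $r,c$. We say that $A$ is {\em transitive} if
the permutations $\beta$ which occur act transitively on the columns. Symmetries
preserve each $\PP_m$. Thus a transitive matrix satisfies $(*)$ for every $k$.

\medskip

{\em Example:} Let $\mu$ be a probability on a finite group. The group matrix
$a_{gh}=\mu(g^{-1}h)$ is transitive. Cyclic groups give the circulants.

\begin{theo}\label{Sym}
Let $A$ be a doubly stochastic matrix of order $n$, and let $1\le k\le n$. We
assume:
\begin{itemize}
\item[$(*)$] $u'_{k-1}=u'_k=0$.
\end{itemize}
Then (\ref{HD}) holds. In particular, if $A$ is transitive, it holds for all $k$.
\end{theo}

\begin{proof}
We put $\ell=x_1+\dots+x_n$ and $h=f_k\,\ell^{\,n-k}$. By (L1), $h$ is Lorentzian of
degree $n$. For a set $S$ of columns, let $\partial^{\overline S}$ be the product of
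the $\partial/\partial x_c$ for $c\notin S$. Let $D_v$ be the derivative in the
direction $v$, and let $(e_i)$ be the standard basis of $\mathbb R^n$. We define the
numbers:
\[
\delta=\partial^{\overline\emptyset}\,h,\qquad
Q_{ij}=D_{e_i}\,\partial^{\overline{\{j\}}}\,h,\qquad
\gamma_j=\sum_iQ_{ij}=\partial^{\overline{\{j\}}}D_\1h .
\]
We have $Q_{jj}=\delta$, and $\delta=(n-k)!\,\s_k>0$ by (\ref{eq:g}).

\medskip

First we compute $\gamma_j$. The row sums of $A$ are $1$, so
$D_\1f_k=(n-k+1)f_{k-1}$. Hence:
\[
D_\1h=(n-k+1)\,f_{k-1}\,\ell^{\,n-k}+n(n-k)\,f_k\,\ell^{\,n-k-1},
\]
where the last term is absent if $k=n$. The number $\gamma_j$ is the coefficient of
$\prod_{c\neq j}x_c$ in this polynomial. By (\ref{eq:g}):
\[
\gamma_j=(n-k)!\,\Big((n-k+1)\,\s_{k-1}\,\PP_{k-1}(j\notin C)
+n\,\s_k\,\PP_k(j\notin C)\Big).
\]
Under $(*)$ the two probabilities are $(n-k+1)/n$ and $(n-k)/n$. Therefore all the
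$\gamma_j$ are equal to:
\begin{equation}\label{eq:gamma}
\gamma=(n-k)!\,\Big(\frac{(n-k+1)^2}{n}\,\s_{k-1}+(n-k)\,\s_k\Big)>0.
\end{equation}

\medskip

Now let $i\neq j$, and consider the symmetric bilinear form
\[
B(v,w)=D_vD_w\,\partial^{\overline{\{i,j\}}}\,h .
\]
Its matrix has non-negative entries, and by (L1) and (L4) it has at most one
positive eigenvalue. We have $B(e_i,\1)=\gamma_j$ and $B(e_j,\1)=\gamma_i$. Thus
$B(\1,\1)>0$ and $B(e_i-e_j,\1)=0$. It follows that $B(e_i-e_j,e_i-e_j)\le0$, that
is:
\[
Q_{ij}+Q_{ji}\le2\delta .
\]
Summing over all pairs, we get $n\gamma=\sum_{i,j}Q_{ij}\le n^2\delta$. By
(\ref{eq:gamma}) this reads:
\[
\frac{(n-k+1)^2}{n}\,\s_{k-1}+(n-k)\,\s_k\le n\,\s_k,
\]
which is (\ref{HD}).
\end{proof}

\subsection{Two consequences}

\begin{coro}\label{Mono}
Let $A\neq J$ be a transitive doubly stochastic matrix. Then
$t\mapsto\per\big((1-t)J+tA\big)$ is strictly increasing on $[0,1]$.
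\end{coro}

\begin{proof}
We put $s_k=\s_k(A)/\s_k(J)$, where $\s_k(J)=\binom nk^2k!\,n^{-k}$. Inequality
(\ref{HD}) says that $s_k\ge s_{k-1}$. Moreover $s_2>s_1$, because $\phi_1>0$.
Expanding the permanent of a sum, we find:
\[
\per\big((1-t)J+tA\big)=\frac{n!}{n^n}\sum_{k=0}^n\binom nk t^k(1-t)^{n-k}s_k .
\]
The derivative of the sum is
\[
n\sum_{k=0}^{n-1}\binom{n-1}k t^k(1-t)^{n-1-k}(s_{k+1}-s_k),
\]
which is positive for $0<t<1$.
\end{proof}

\begin{coro}\label{Graph}
Let $G$ be a $d$-regular bipartite graph, $d\ge1$, with $n$ vertices on each side.
We assume that the automorphisms which preserve the two sides are transitive on one
of them. Let $N_k$ be the number of matchings of $G$ with $k$ edges. Then for
$1\le k\le n$:
\begin{equation}
\frac{N_{k-1}}{N_k}\le\frac{nk}{d\,(n-k+1)^2}.
\end{equation}
In particular $N_{n-1}/N_n\le n^2/d$.
\end{coro}

\begin{proof}
We apply Theorem \ref{Sym} to the biadjacency matrix of $G$ divided by $d$. For this
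matrix $\s_k=N_k/d^k$.
\end{proof}

{\bf Remark:} The last bound is attained by the complete bipartite graph. It is also
attained by the cycle of length $2n$, for which $N_n=2$ and $N_{n-1}=n^2$.

\section{Counterexamples for large $k$}

\subsection{A chain of cycles}
As in \cite{Wan99}, we use a matrix for which $\s_{n-1}/\s_n$ is very large. Chains
of small graphs are a classical source of such examples (cf. \cite{JS89}).

Let $L\ge1$ and $b=7L+1$. We consider the directed graph with the $b$ vertices
$v_0,\dots,v_L$ and $w_{i,1},\dots,w_{i,6}$ ($1\le i\le L$), which is the union of
the $L$ cycles:
\[
Z_i:\quad v_{i-1}\to v_i\to w_{i,1}\to\dots\to w_{i,6}\to v_{i-1}.
\]
It has no other simple directed cycle. Let $B_L$ be the matrix, indexed by the
vertices, with entry $2/5$ on each arc, with diagonal entry $1/5$ at
$v_1,\dots,v_{L-1}$ and $3/5$ at the other vertices, and with zeroes elsewhere. It is
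doubly stochastic.

\begin{lemme}\label{Chain}
The ratio $\rho_L=\s_{b-1}(B_L)/\s_b(B_L)$ is at least $\frac59\,(1.48)^L$.
\end{lemme}

\begin{proof}
Let $\Delta$ be the product of the diagonal entries. A permutation of non-zero
weight is a product of disjoint cycles $Z_i$. Replacing the fixed points on $Z_i$ by
this cycle multiplies the weight by at most $2^2(2/3)^6=256/729$. Hence:
\[
\s_b(B_L)\le\Delta\,(985/729)^L .
\]
The arcs $v_{i-1}\to v_i$ and the diagonal positions at the vertices $w_{i,s}$ form a
$(b-1)$-matching of weight $\frac59\,2^L\Delta$. It remains to note that
$2\cdot729/985>1.48$.
\end{proof}

\subsection{Direct sums}

\begin{prop}\label{Counter}
Let $n,k$ be integers such that $1\le n-k+1\le n/500$. Then some doubly stochastic
matrix of order $n$ does not satisfy (\ref{HD}).
\end{prop}

\begin{proof}
We put $j=n-k+1$. Let $L$ be the largest integer such that $2j(7L+1)\le n$. Then
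$L\ge35$ and $n/j<14L+16$. Let $A$ be the direct sum of $2j$ copies of $B_L$ and of
an identity matrix of order $n-2j(7L+1)$.

We call {\em defect} of a matching in a block the number of rows of that block which
it does not cover. We group the matchings of $A$ according to their vector of
defects. The vectors which contribute to $\s_k$ have sum $j-1$, and those which
contribute to $\s_{k-1}$ have sum $j$. A vector of the first kind vanishes on at
least $j$ of the copies of $B_L$. Replacing one of these zeroes by $1$ multiplies the
total weight of the group by $\rho_L$. A vector of the second kind is obtained in at
most $j$ such ways. Therefore:
\[
\s_{k-1}\ge\rho_L\,\s_k .
\]
If (\ref{HD}) were true, we would have $\rho_L\le nk/j^2<(14L+16)^2$. For $L=35$,
since $1.48^5>7$, we have $\frac59(1.48)^L>\frac59\,7^7>506^2=(14L+16)^2$. From there
on, $(14L+16)^2$ is multiplied by less than $1.48$ when $L$ increases by $1$. This
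contradicts Lemma \ref{Chain}.
\end{proof}

\section{The inequality for arbitrary matrices}

\begin{theo}\label{Main}
Let $A$ be a doubly stochastic matrix of order $n$, and let $2\le k\le n/6+1$. Then:
\begin{equation}
k\,\s_k(A)\ \ge\ \frac{(n-k+1)^2}{n}\,\s_{k-1}(A)+\frac{\|A-J\|^2}{25}\,\s_{k-2}(A).
\end{equation}
In particular (\ref{HD}) holds, and equality occurs only for $A=J$.
\end{theo}

\begin{proof}
We prove the following three assertions together, by induction on $m$ for
$0\le m\le n/6$:
\begin{itemize}
\item[$(a_m)$] $0\le\phi_m\le\dfrac{mn}{(n-m+1)^2}\,\tau$;
\item[$(b_m)$] all the coordinates of $p_m$ and of $p'_m$ are at most $6/25$;
\item[$(c_m)$] $|u_m|\le\sqrt\tau/5$ and $|u'_m|\le\sqrt\tau/5$.
\end{itemize}
For $m=0$ we have $\phi_0=0$ and all these vectors vanish. Let $1\le m\le n/6$, and
assume the three assertions for $m-1$.

\medskip

{\em Proof of $(b_m)$.} Since $\phi_{m-1}\ge0$, formula (\ref{eq:ratio}) gives:
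\begin{equation}\label{eq:lambda}
\lambda_m\le\frac{mn}{(n-m+1)^2}\le\frac{1/6}{(5/6)^2}=\frac6{25}.
\end{equation}
Thus $(b_m)$ follows from Proposition \ref{Marg}, applied to $A$ and to its
transpose.

\medskip

{\em Proof of $(c_m)$.} We apply Lemma \ref{Moment} to $A$ and to its transpose. By
$(b_{m-1})$ and $(c_{m-1})$:
\begin{equation}\label{eq:seven}
\E_{m-1}\sum_rT(r,C)^2\le\frac7{25}\,\tau,\qquad
\E_{m-1}\sum_cT(R,c)^2\le\frac7{25}\,\tau .
\end{equation}
Then (\ref{eq:marg}) and (\ref{eq:lambda}) give:
\[
|u_m|\le\frac6{25}\cdot\frac{1+\sqrt7}{5}\,\sqrt\tau\le\frac{\sqrt\tau}5 ,
\]
and the same bound holds for $|u'_m|$.

\medskip

{\em Proof of $(a_m)$.} In (\ref{eq:rec}) the first term is at most $\tau$, and the
two terms which are subtracted are non-negative. Hence $\phi_m\le\lambda_m\tau$, and
the upper bound follows from (\ref{eq:lambda}).

For the lower bound we estimate the three terms of (\ref{eq:rec}). By $(b_{m-1})$ we
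have $\PP_{m-1}(r\notin R,\ c\notin C)\ge13/25$ for every position $(r,c)$. So the
first term is at least $13\tau/25$. The second one is at most $7\tau/25$ by
(\ref{eq:seven}). By $(a_{m-1})$, the third one satisfies:
\[
\frac{n-m}n\,\phi_{m-1}\le\frac{(n-m)(m-1)}{(n-m+2)^2}\,\tau
\le\frac m{n-m}\,\tau\le\frac\tau5 .
\]
Therefore:
\begin{equation}\label{eq:final}
\phi_m\ge\lambda_m\,\tau\,\Big(\frac{13}{25}-\frac7{25}-\frac5{25}\Big)
=\frac{\lambda_m\,\tau}{25}\ge0 .
\end{equation}
This completes the induction.

\medskip

Finally, we use (\ref{eq:ratio}) with $m=k$ and (\ref{eq:final}) with $m=k-1$:
\[
k\,\s_k-\frac{(n-k+1)^2}n\,\s_{k-1}=\phi_{k-1}\,\s_{k-1}
\ge\frac\tau{25}\,\lambda_{k-1}\,\s_{k-1}=\frac\tau{25}\,\s_{k-2}.\qedhere
\]
\end{proof}

{\bf Remark:} Let $\kappa$ be the supremum of the numbers $t\le1$ such that, for $n$
large enough, (\ref{HD}) holds for all doubly stochastic matrices of order $n$ and
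all $k\le tn$. Theorem \ref{Main} and Proposition \ref{Counter} give
$1/6\le\kappa\le499/500$. Neither constant has been optimized, and the value of
$\kappa$ remains unknown.

\end{document}
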